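\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}[theorem]{Strategy}

\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The percolation game at bias ratio $7/4$]{The Maker-Breaker percolation game \\ on the square lattice at bias ratio $7/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Breaker wins the $(m,b)$ Maker-Breaker percolation game on $\ZZ^2$ whenever $b \ge (7m+5)/4$. This lowers the upper bound on the critical bias ratio from $27/14$, due to Dvo\v{r}\'ak, Mond and Souza, to $7/4$. It also shows that Breaker wins the $(m,2m-1)$-game for every $m \ge 9$.

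The strategy is explicit, and it tolerates an initial boost for Maker of size linear in $m$. For $b \ge (7/4+\varepsilon)m$ and large $m$, it wins within $\lceil 1/\varepsilon \rceil$ rounds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background}

In a biased Maker-Breaker game, as defined by Chv\'atal and Erd\H{o}s~\cite{CE}, two players take turns to claim free elements of a board. Maker takes $m$ elements per turn and Breaker takes $b$. The book~\cite{HKSS} is a general reference.

Day and Falgas-Ravry~\cite{DF1,DF2} introduced the \emph{$(m,b)$ percolation game on $\ZZ^2$}, or \emph{$(m,b)$-game} for short. Its board is the edge set of the square lattice, and a \emph{round} is a turn of Maker followed by a turn of Breaker. Breaker wins if, at some moment, deleting his edges leaves the origin in a finite component. Maker wins if this never happens. The case $m=b=1$ is an infinite form of the Shannon switching game, which Lehman~\cite{Leh} solved on finite graphs. As usual, a larger bias never harms a player.

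\begin{theorem}[Day and Falgas-Ravry~\cite{DF2}]
\label{thm:DF}
Maker wins the $(1,1)$-game, and she wins the $(m,b)$-game if $m \ge 2b$. Breaker wins the $(m,b)$-game if $b \ge 2m$.
\end{theorem}

Day and Falgas-Ravry asked whether there is a \emph{critical ratio} $\rho^*$ such that, for every $\varepsilon>0$ and all large $m$, Breaker wins when $b>(\rho^*+\varepsilon)m$ and Maker wins when $b<(\rho^*-\varepsilon)m$. The factor $2$ in Theorem~\ref{thm:DF} reflects the fact that one edge of Maker can lengthen the boundary of her cluster by two. Dvo\v{r}\'ak, Mond and Souza showed that Breaker can do better than this count suggests.

\begin{theorem}[Dvo\v{r}\'ak, Mond and Souza~\cite{DMS1}]
\label{thm:DMS}
If $m \ge 29$ and $b \ge 2m-(m-22)/14$, then Breaker wins the $(m,b)$-game within three rounds.
\end{theorem}

Thus $\rho^* \le 27/14 \approx 1.93$ if $\rho^*$ exists, and we know of no better upper bound in the literature. The same authors later conjectured that $\rho^*=1$, see~\cite[Section~7]{DMS2}. This value had been suggested tentatively in~\cite{DF2}.

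\subsection{Our results}

Our main result replaces the saving of $1/14$ in Theorem~\ref{thm:DMS} by $1/4$.

\begin{theorem}
\label{thm:main}
If $b \ge (7m+5)/4$, then Breaker wins the $(m,b)$ percolation game on $\ZZ^2$.
\end{theorem}

In particular, $\rho^* \le 7/4$ if $\rho^*$ exists. Theorem~\ref{thm:main} covers every pair $(m,b)$ covered by Theorem~\ref{thm:DMS}, though it does not promise a win in three rounds. It applies to the $(m,2m-1)$-game for all $m \ge 9$, whereas Theorem~\ref{thm:DMS} needs $m \ge 36$. It does not prove the conjecture $\rho^*=1$, nor that $\rho^*$ exists.

We prove a more precise statement. In the \emph{$c$-boosted} game, Maker claims $m+c$ edges in her first turn and $m$ in each later turn.

\begin{theorem}
\label{thm:boost}
Let $m,b \ge 1$ and $c \ge 0$ be integers with $(7m+3c+5)/4 \le b < 2m$. Then Breaker wins the $c$-boosted $(m,b)$ percolation game on $\ZZ^2$ within
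\[
\left\lceil \frac{9b+9c+14}{2(12b-21m-9c-14)} \right\rceil
\]
rounds.
\end{theorem}

Theorem~\ref{thm:main} follows from the case $c=0$ when $b<2m$, and from Theorem~\ref{thm:DF} when $b \ge 2m$. For fixed $0<\varepsilon<1/4$, $c=0$ and $b=\lceil (7/4+\varepsilon)m\rceil$, the fraction above tends to a limit smaller than $3/(4\varepsilon)$ as $m \to \infty$. So $\lceil 1/\varepsilon\rceil$ rounds suffice for large $m$.

\subsection{Tools and strategy}

We take three ideas from~\cite{DMS1}. Breaker surrounds Maker's cluster by boxes and claims all of the boundary except for a short \emph{gate}. Edges that Maker plays elsewhere are treated as moves that she has saved for later. Finally, Breaker gains by reusing edges from earlier rounds as part of the new boundary.

The analysis in~\cite{DMS1} follows three rounds of play. We instead find an inequality that Breaker can preserve for any number of rounds. We describe the boundary on the two sides of the gate as two rectilinear spirals. Breaker's shortfall in a round is $2m-b$ edges, and the inequality says roughly that each straight leg of a spiral is long enough to repay one shortfall. If Maker gets past no leg, she loses at once. If she gets past $n \ge 1$ legs, one of them repays the shortfall of this round, and the other $n-1$ pay for short legs in the spiral that Breaker builds next.

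To make the game end, Breaker pretends that Maker's bias is a real number $M$ slightly larger than $m$. She then appears to save $M-m$ moves in every round, while the inequality keeps her savings bounded.

\subsection{Organisation}

Section~\ref{sec:prelim} sets up the geometry. In Section~\ref{sec:ratio} we give the strategy and prove Theorem~\ref{thm:boost}. Section~\ref{sec:open} discusses what remains.

\section{Preliminaries}
\label{sec:prelim}

We write $x_+=\max\{x,0\}$. For $k\in\ZZ$, let $u_k$ be the vector $(1,0)$ rotated anticlockwise through $k$ right angles. Thus $u_0$ points east, $u_1$ points north and $u_{k+2}=-u_k$.

A \emph{walk} is a directed walk in the dual lattice, and it may repeat vertices and edges. Each of its steps crosses one edge of $\ZZ^2$, and we identify the step with that edge. One endpoint of the edge lies to the left of the step and the other lies to the right.

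Breaker maintains a finite set $S$ of vertices which contains the origin and only grows. Let $\partial S$ be the set of edges with exactly one endpoint in $S$. An edge is \emph{settled} if Breaker has claimed it or both its endpoints are in $S$. Settled edges stay settled. If all edges of $\partial S$ are settled, then they all belong to Breaker, and he has won.

\subsection{Frames}

\begin{definition}
\label{def:frame}
Take a dual vertex $z$ and non-negative integers $(a_k)_{k\in\ZZ}$, only finitely many of them positive. The \emph{wall} is the walk from $z$ that makes $a_1$ steps in direction $u_1$, then $a_2$ steps in direction $u_2$, and so on. The \emph{floor} is the walk from $z$ that makes $a_0$ steps in direction $u_0$, then $a_{-1}$ steps in direction $u_{-1}$, and so on. These straight pieces, which may have length zero, are the \emph{legs}. The \emph{gate} consists of the first $g$ steps of the wall, where $g$ is a positive integer not exceeding the length of the wall.

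These data form a \emph{frame} for $S$ if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item Every step of the gate has its left endpoint in $S$.
\item Every edge of $\partial S$ is settled or lies on the gate.
\item Every step of the floor, and every step of the wall after the gate, is settled.
\end{enumerate}
We also allow any rotation or reflection of the coordinates in this definition.
\end{definition}

Maker's moves do not affect (F1)--(F3). For $k \ge 0$ we put
\[
p_k=(a_1+\dots+a_k-g)_+
\qquad\text{and}\qquad
q_k=a_0+a_{-1}+\dots+a_{1-k},
\]
so that $p_0=q_0=0$. These count the steps after the gate in the first $k$ legs of the wall, and the steps in the first $k$ legs of the floor.

\subsection{Bulges}

When Maker comes through the gate, Breaker goes around her with a walk from the floor to the wall that only turns left. See Figure~\ref{fig:frame}.

\begin{definition}
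\label{def:bulge}
Fix a frame. Let $i,j \ge 0$, and let $t_{-j},\dots,t_{i+1}$ be non-negative integers with
\[
t_{-j}\le a_{-j},\qquad t_k\ge a_k \quad (-j<k\le i),\qquad t_{i+1}\le a_{i+1}.
\]
Put $t_k=0$ for all other $k$, and define $P$ and $Q$ by
\begin{equation}
\label{eq:PQ}
g+P=a_1+\dots+a_i+t_{i+1},\qquad Q=q_j+t_{-j}.
\end{equation}
The corresponding \emph{bulge} is the walk that starts at the point reached after $Q$ steps of the floor and then traverses the \emph{sides} $-j,\dots,i+1$ in order. Side $k$ consists of $\ell_k$ steps in direction $u_{k+1}$, where
\begin{equation}
\label{eq:sides}
\ell_k=
\begin{cases}
t_{k-1}+(t_{k+1}-a_{k+1}) & \text{if } k\le -1,\\
t_{k-1}+t_{k+1} & \text{if } k\in\{0,1\},\\
(t_{k-1}-a_{k-1})+t_{k+1} & \text{if } k\ge 2.
\end{cases}
\end{equation}
\end{definition}

Informally, side $k$ has been pushed out by $t_k$ units in direction $u_k$, and the bulge has got past $i$ legs of the wall and $j$ legs of the floor. Summing the vectors $\ell_k u_{k+1}$ and using $u_{k+2}=-u_k$ shows that the bulge ends at the point reached after $g+P$ steps of the wall. With $T=\sum_k t_k$, its length is
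\begin{equation}
\label{eq:length}
\sum_{k=-j}^{i+1}\ell_k=2T-t_{-j}-t_{i+1}-\sum_{-j<k\le i}a_k=2T-(g+P)-Q.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.47]
\fill[black!12] (-3,-2)--(3,-2)--(3,0)--(0,0)--(0,6)--(-3,6)--cycle;
\draw[very thick] (0,0)--(3,0)--(3,-2);
\draw[very thick] (0,4)--(0,6)--(-3,6);
\draw[very thick,dotted] (0,0)--(0,4);
\draw[dashed,thick,->] (3,-1)--(8,-1)--(8,5)--(0.1,5);
\fill (0,0) circle (0.15) node[below left] {$z$};
\node at (-1.6,2.5) {$S$};
\node[right] at (0,2.2) {\small gate};
\node[above] at (1.7,0) {\small floor};
\node[above] at (-1.5,6) {\small wall};
\node[below] at (5.6,-1) {$\ell_{-1}$};
\node[right] at (8,2) {$\ell_0$};
\node[above] at (4,5) {$\ell_1$};
\begin{scope}[xshift=16cm]
\fill[black!12] (-3,-2)--(3,-2)--(3,-1)--(8,-1)--(8,5)--(0,5)--(0,6)--(-3,6)--cycle;
\draw[very thick] (0,5)--(0,6)--(-3,6);
\draw[very thick] (4,5)--(8,5)--(8,-1)--(3,-1);
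\draw[very thick,dotted] (0,5)--(4,5);
\fill (0,5) circle (0.15) node[below left] {$z'$};
\node at (2.5,2) {$S$};
\node[above] at (2.2,5) {\small gate};
\node[above] at (-1.5,6) {\small floor};
\node[above] at (6.2,5) {\small wall};
\end{scope}
\end{tikzpicture}
\caption{Left: a frame, and a bulge (dashed) with $i=0$ and $j=1$. Right: the frame that Breaker builds from this bulge.}
\label{fig:frame}
\end{figure}

\subsection{Useful lemmas}

We enlarge $S$ by \emph{pushes}. Each push adds one row or column of vertices and settles at least one edge of Maker that was not settled before. Hence the total number of pushes never exceeds the number of edges that Maker has claimed.

\begin{lemma}
\label{lem:push}
Suppose that $S$ has a frame and that it is Breaker's turn. Then he can enlarge $S$ by some number $r \ge 0$ of pushes and find a bulge of that frame, with $T=g+r$ and $P\ge0$, such that
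\begin{enumerate}
\item every step of the bulge has its left endpoint in $S$;
\item every edge of $\partial S$ is settled or lies on the bulge;
\item every step of the bulge is settled or unclaimed.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $j=0$ and $t_0=0$. Let $i+1$ be the index of the leg containing the last step of the gate, and for $k\ge1$ let $t_k$ be the number of steps of the gate in leg $k$. Then $\ell_k=t_{k+1}$ for $0 \le k \le i+1$, so the bulge is the gate itself. We have $T=g$ and $P=0$, and (i) and (ii) are (F1) and (F2).

Suppose that (iii) fails, so that some side $k$ contains an unsettled edge of Maker. If $k=i+1$ and $t_k=a_k$, first increase $i$ by one. If $k=-j$ and $t_k=a_k$, first increase $j$ by one. Either change only appends a side of length zero. Now add to $S$ the set $Z$ of right endpoints of the steps of side $k$, and increase $t_k$ by one. By (i), every step of the old side $k$ is now settled, so this is a push. The constraints of Definition~\ref{def:bulge} still hold, $T$ has grown by one, and $P$ has not decreased.

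By~\eqref{eq:sides}, side $k$ is translated by $u_k$, and each of the sides $k-1$ and $k+1$ that exists gains one step. The rest of the bulge stays where it is. All the new steps have their left endpoints in $Z$, so (i) persists.

The set $\partial Z$ consists of the old side $k$, the translated side $k$, and one edge at each end of the row. Each of these two edges is the step gained by the neighbouring side, if there is one. If there is none, it is the next step of the floor, or the next step of the wall, which comes after the gate as $P \ge 0$. It is then settled by (F3). Since $\partial(S\cup Z)\subseteq \partial S\cup\partial Z$, property (ii) persists.

Maker has finitely many edges, so repeating this eventually gives (iii).
\end{proof}

If this bulge has length at most $b$, Breaker claims its unclaimed edges and wins, by (ii) and (iii). Otherwise he uses the next lemma.

\begin{lemma}
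\label{lem:newframe}
Suppose that the bulge from Lemma~\ref{lem:push} has length $b+g'$ with $g'\ge1$. Define a new wall and a new floor as follows.
\begin{enumerate}
\item If $j=0$, the new wall is the bulge, and the new floor is the old floor without its first $Q$ steps.
\item If $j\ge1$, the new wall is the bulge traversed backwards, and the new floor is the old wall without its first $g+P$ steps.
\end{enumerate}
Once Breaker has claimed the unclaimed edges among the last $b$ steps of the new wall, these walks form a frame for $S$ with a gate of length $g'$. The legs of the new wall are the $i+j+2$ sides of the bulge. The new floor satisfies, for all $k\ge0$,
\begin{equation}
\label{eq:newfloor}
q'_k\ge q_k-Q \quad\text{if } j=0,\qquad\qquad q'_k\ge p_{i+k}-P\quad\text{if } j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
In both cases the two walks start at the same point. If $j=0$, their legs have the directions required by Definition~\ref{def:frame}, and those of the new floor have lengths $a_0-t_0,a_{-1},a_{-2},\dots$.

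If $j\ge1$, the legs of the new wall have directions $u_i,u_{i-1},\dots$, with $S$ on the right. Those of the new floor have directions $u_{i+1},u_{i+2},\dots$ and lengths $a_{i+1}-t_{i+1},a_{i+2},\dots$. The reflection $u_k\mapsto u_{i+1-k}$ puts both walks in the required form and exchanges left and right.

Conditions (F1) and (F2) follow from Lemma~\ref{lem:push}. Condition (F3) holds for the new wall by Breaker's move, and for the new floor by (F3) for the old frame. The leg lengths just listed, together with~\eqref{eq:PQ}, give equality in~\eqref{eq:newfloor} for $k\ge1$. For $k=0$ it holds because $Q\ge0$ and $P\ge p_i$.
\end{proof}

\section{Winning at ratio \texorpdfstring{$7/4$}{7/4}}
\label{sec:ratio}

Let $m$, $b$ and $c$ be as in Theorem~\ref{thm:boost}. Breaker plays as follows.

\begin{strategy}
\label{str:main}
Whenever the instructions use fewer than $b$ edges, Breaker claims the remaining ones arbitrarily.

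\smallskip\noindent\textbf{First round.}
Start with $S=\{(0,0)\}$. While an edge of Maker lies in $\partial S$, push the corresponding side of the box $S$ out by one unit. Suppose that the final box has $w$ columns and $h$ rows of vertices, with $w\ge h$ after a rotation.
\begin{enumerate}[label=(\arabic*)]
\item If $2w+2h\le b$, claim $\partial S$ and win.
\item Otherwise put $g=2w+2h-b$. Write $w-g=f_1+f_2$ with non-negative integers $f_1,f_2$ that differ by at most one. Claim all of $\partial S$ except for $g$ consecutive edges of the top side, which have $f_1$ edges of that side to their west and $f_2$ to their east. As the frame, take $z$ to be the eastern end of this gap, and
\begin{equation}
\label{eq:firstframe}
\begin{aligned}
(a_1,\dots,a_6)&=(0,\,g+f_1,\,h,\,w,\,h,\,f_2),\\
(a_0,a_{-1},\dots,a_{-4})&=(f_2,\,h,\,w,\,h,\,f_1),
\end{aligned}
\end{equation}
with all other legs of length zero.
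\end{enumerate}

\smallskip\noindent\textbf{Later rounds.}
Find a bulge by Lemma~\ref{lem:push}.
\begin{enumerate}[label=(\arabic*)]
\item If it has length at most $b$, claim its unclaimed edges and win.
\item Otherwise, play and update the frame as in Lemma~\ref{lem:newframe}.
\end{enumerate}
\end{strategy}

We check below that $w\ge g$ in the first round. Given this, \eqref{eq:firstframe} is a frame. Its wall goes through the gap and then anticlockwise around the box, and its floor goes clockwise around the box as far as the other end of the gap.

For the analysis, define the real numbers
\[
M=\frac{12b-9c-14}{21}\qquad\text{and}\qquad s=2M-b.
\]
The hypotheses of Theorem~\ref{thm:boost} give $M>m$ and $s>2m-b\ge1$. We will use the identities
\begin{equation}
\label{eq:M}
M=4s+3c+\tfrac{14}{3}\qquad\text{and}\qquad b-M=M-s.
\end{equation}
In particular $b \ge M\ge4s$.

Suppose that $N$ rounds have been played, with $R$ pushes in total, and that Breaker has not won. Maker's \emph{reserve} is $\beta=NM+c-R$. She has claimed $Nm+c$ edges, so
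\begin{equation}
\label{eq:reserve}
\beta\ge N(M-m)>0.
\end{equation}
Breaker's \emph{deficit} is $D=g+2\beta$. We measure the legs of the frame against the targets
\[
\alpha_k=\min\{ks,b\}\qquad\text{and}\qquad\gamma_k=\min\{ks,M\}.
\]

\begin{definition}
\label{def:safe}
The \emph{defects} of the wall and of the floor are
\[
\omega=\max_{k\ge0}\,(\alpha_k-p_k)\qquad\text{and}\qquad\varphi=\max_{k\ge0}\,(\gamma_k-q_k).
\]
The position at the end of a round is \emph{safe} if
\begin{equation}
\label{eq:safe}
D+\omega+\varphi\le M-s.
\end{equation}
\end{definition}

Both defects are non-negative, as the term $k=0$ shows. Theorem~\ref{thm:boost} follows from the next two propositions.

\begin{proposition}
\label{prop:first}
Breaker can follow Strategy~\ref{str:main} in the first round, and he either wins or reaches a safe position.
\end{proposition}

\begin{proposition}
\label{prop:later}
If the position is safe, then by following Strategy~\ref{str:main} in the next round, Breaker either wins or reaches a safe position.
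\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
If Breaker has not won after $N \ge 1$ rounds, then the position is safe. By~\eqref{eq:reserve} and $g\ge1$,
\[
2N(M-m)\le2\beta<D\le M-s=b-M.
\]
Hence
\[
N<\frac{b-M}{2(M-m)}=\frac{9b+9c+14}{2(12b-21m-9c-14)}. \qedhere
\]
\end{proof}

\subsection{The first round}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Assume that $2w+2h>b$. Breaker has made $w+h-2$ pushes, so $w+h+\beta=M+c+2$. Therefore
\[
D=2(w+h+\beta)-b=s+2c+4.
\]
Put $F=w-g=w+2\beta-D$. Since $w\ge h\ge1$ and $\beta\ge0$, the first identity in~\eqref{eq:M} gives
\begin{equation}
\label{eq:F}
F\ge\frac{M+c+2}{2}-D=s-\frac23
\qquad\text{and}\qquad
F+2h\ge M+c+3-D\ge3s.
\end{equation}
In particular $F>0$, so the gate fits in the top side.

From~\eqref{eq:firstframe} we read off
\begin{align*}
(p_1,\dots,p_5)&=(0,\ f_1,\ f_1+h,\ f_1+h+w,\ f_1+2h+w),\\
(q_1,\dots,q_4)&=(f_2,\ f_2+h,\ f_2+h+w,\ f_2+2h+w),
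\end{align*}
and all later terms of both sequences equal $b$. We have $w+h>b/2\ge2s$, and so $w\ge s$. Thus the terms with $k\ge4$ in $\omega$ are at most $\max\{0,3s-p_3\}$, and the terms with $k\ge3$ in $\varphi$ are at most $\max\{0,2s-q_2\}$. With $\tau=\max\{s,2s-h\}$, it follows that
\begin{align*}
\omega&\le\max\{s,\ 2s-f_1,\ 3s-f_1-h\}=s+(\tau-f_1)_+,\\
\varphi&\le\max\{0,\ s-f_2,\ 2s-f_2-h\}=(\tau-f_2)_+.
\end{align*}
As $|f_1-f_2|\le1$, the two positive parts sum to at most $\max\{1,2\tau-F\}$. By~\eqref{eq:F} and $s>1$, this is at most $s+2/3$. Hence
\[
D+\omega+\varphi\le3s+2c+\tfrac{14}{3}\le M-s. \qedhere
\]
\end{proof}

\subsection{Later rounds}

\begin{proof}[Proof of Proposition~\ref{prop:later}]
Take the bulge given by Lemma~\ref{lem:push}, and assume that it has length $b+g'$ with $g'\ge1$. Primes denote the quantities at the end of the round. Put $n=i+j$.

The new reserve $\beta'=\beta+M-r$ is positive, so
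\begin{equation}
\label{eq:r}
r\le\beta+M.
\end{equation}
By~\eqref{eq:length} we have $b+g'=g+2r-P-Q$, and therefore
\begin{equation}
\label{eq:D}
D'=g'+2\beta'=D+s-P-Q.
\end{equation}
By~\eqref{eq:PQ} and $P\ge0$,
\[
P\ge p_i\ge\alpha_i-\omega\qquad\text{and}\qquad Q\ge q_j\ge\gamma_j-\varphi.
\]
Inserting this in~\eqref{eq:D} and using~\eqref{eq:safe} gives $0<D'\le M-\alpha_i-\gamma_j$. So neither target has reached its cap, that is, $\alpha_i=is$ and $\gamma_j=js$. We conclude that
\begin{equation}
\label{eq:legs}
P\ge is-\omega,\qquad Q\ge js-\varphi,\qquad ns<M.
\end{equation}

Moreover $n\ge1$. Indeed, if $i=j=0$, then the bulge has length
\[
t_0+t_1=g+r\le D+M\le2M-s=b,
\]
by~\eqref{eq:r} and~\eqref{eq:safe}, contrary to our assumption.

It now suffices to prove the two claims below. Their sum reads $D'+\omega'+\varphi'\le D+\omega+\varphi$, so the new position is safe.

\begin{claim}
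\label{cl:floor}
$D'+\varphi'\le D+\omega+\varphi-(n-1)s$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:floor}]
Fix $k\ge0$. If $j=0$, then $n=i$. By~\eqref{eq:newfloor}, \eqref{eq:D} and~\eqref{eq:legs},
\[
D'+\gamma_k-q'_k\le D+s-P+(\gamma_k-q_k)\le D+s-(ns-\omega)+\varphi.
\]

If $j\ge1$, then $is\le(n-1)s<M-s=b-M$, and hence $\alpha_{i+k}\ge is+\gamma_k$. It follows that $p_{i+k}\ge is+\gamma_k-\omega$. By the same three equations,
\[
D'+\gamma_k-q'_k\le D+s-Q+(\gamma_k-p_{i+k})\le D+s-(js-\varphi)-(is-\omega).
\]
In both cases, take the maximum over $k$.
\end{proof}

\begin{claim}
\label{cl:wall}
$\omega'\le(n-1)s$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:wall}]
The new wall has $n+2$ legs, of total length $b+g'$. Let $x$ be the length of the last of these legs and $y$ the length of the one before it. Put $\sigma=p_1$ if $j=0$, and $\sigma=q_1$ if $j\ge1$. We first show that
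\begin{equation}
\label{eq:xy}
x\le r-\sigma\qquad\text{and}\qquad x+y\le g+r-\sigma.
\end{equation}
By~\eqref{eq:PQ}, the equation $T=g+r$ can be written as
\begin{equation}
\label{eq:excess}
r=P+Q+\sum_{-j<k\le i}(t_k-a_k),
\end{equation}
where every term is non-negative.

Suppose that $j=0$, so that $i\ge1$. Then $x=\ell_{i+1}=t_i-a_i$, and~\eqref{eq:excess} gives $x\le r-P\le r-p_1$. Also $y=\ell_i$, so by~\eqref{eq:sides},
\[
x+y\le t_0+\sum_{k=1}^{i}(t_k-a_k)+t_{i+1}\le T-a_1\le g+r-p_1.
\]
Suppose that $j\ge1$. Then $x=\ell_{-j}=t_{1-j}-a_{1-j}$, and~\eqref{eq:excess} gives $x\le r-Q\le r-q_1$. Also $y=\ell_{1-j}$, so
\[
x+y\le t_{-j}+\sum_{k=1-j}^{0}(t_k-a_k)+t_1\le T-a_0=g+r-q_1.
\]
This proves~\eqref{eq:xy}.

Since $\alpha_1=\gamma_1=s$, we have $\sigma\ge s-\omega-\varphi$. So~\eqref{eq:safe} gives
\[
g+2\beta=D\le\sigma+M-2s.
\]
Combining this with~\eqref{eq:r} and~\eqref{eq:xy}, and using $\sigma\ge0$ and $M\ge4s$, we get
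\begin{align}
x+y&\le D+M-\sigma\le2M-2s=b-s, \notag\\
x&\le\beta+M-\sigma\le\tfrac32M-s\le2M-3s=b-2s. \label{eq:last}
\end{align}
Therefore $p'_n\ge b-x-y\ge s$ and $p'_{n+1}\ge b-x\ge2s$. We also have $p'_k\ge0$ for $k\le n-1$, and $p'_k=b$ for $k\ge n+2$. In every case $\alpha_k-p'_k\le(n-1)s$.
\end{proof}

This completes the proof of Proposition~\ref{prop:later}, and with it the proofs of Theorems~\ref{thm:boost} and~\ref{thm:main}.
\end{proof}

\section{Open problems}
\label{sec:open}

The central problem is the conjecture $\rho^*=1$ from~\cite{DMS2}. We were unable to prove or disprove it, and our argument says nothing about when Maker wins. We end with three narrower questions.

\begin{description}[leftmargin=\parindent]
\item[Beyond $7/4$]
Up to additive constants, our analysis is tight at $s=M/4$ in three separate places. Two occur in the first round, when Maker's box is a square and when it is a single row. The third is~\eqref{eq:last}, where Maker spends a large reserve on one straight path. A better constant from this invariant would have to deal with all three. We have no reason to think that $7/4$ is the true ratio.

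\item[Thin clusters]
A push gives Maker a whole row of vertices in exchange for one edge, so the strategy never uses the fact that most of a bulge is empty. Breaker could instead leave a gate that follows her cluster into a concave corner. The difficulty is that she may then split her move between the two ends of the gate. Can Breaker win in this way with $b=(3/2+o(1))m$?

\item[Small biases]
Theorem~\ref{thm:main} gives Breaker the $(m,2m-1)$-game for $m\ge9$, while Maker wins it for $m=1$. Who wins it for $2\le m\le8$? The case of the $(2,3)$-game was already raised in~\cite{DMS1}.
\end{description}

\end{document}
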